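\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{{\cal C}}
\begin{document}

\title{An Anomaly-Free Discrete Gauge Symmetry for the Axion\\ in a Singlet Extension of the SSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an axionic extension of the SSM in which the PQ symmetry is protected by a generation dependent $Z_{916}$ R-symmetry. All anomalies cancel, including the hypercharge, cubic and global ones, without a Green--Schwarz mechanism and without any new field carrying standard model charges. The same symmetry controls the $\mu$-term, the quark, lepton and neutrino masses, and proton decay. We determine the leading PQ-violating operators. They contribute about $0.2\,\mu\, m_{3/2}^5/M_{\rm Pl}^2$ to the axion potential, so that $\bar\theta$ is a few times $10^{-12}$ for $m_{3/2}=5$ TeV and $\mu=1$ TeV.
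\end{abstract}
\clearpage

The Peccei--Quinn (PQ) solution of the strong CP problem needs a global symmetry of very high accuracy, and Planck scale physics is not expected to supply one~\cite{quality}. Discrete gauge symmetries survive such effects, provided their anomalies cancel~\cite{discrete}. Chun and Lukas~\cite{CL} asked whether a symmetry of this kind can make the PQ symmetry automatic, solve the $\mu$-problem~\cite{KN} and stabilize the proton when only singlets are added to the supersymmetric standard model (SSM). They were led to a DFS-type axion~\cite{DFS} and to the groups $Z_{9r}$. They also observed that the colour anomaly condition admits the sixth power of the PQ field in the superpotential. As we recall below, this term spoils the axion solution in gravity mediation.

Later supersymmetric models avoid the term in one of two ways. The first is to let the symmetry be anomalous and to compensate by the shift of a Green--Schwarz axion. This is done for the $Z_{22}$ of ref.~\cite{BGW} and for the $Z_{24}^R$ of refs.~\cite{Lee,BBS}, which is the current benchmark. The second is to add vector-like quarks~\cite{HISY}. Both options are surveyed in ref.~\cite{BM}. Without supersymmetry, a model with neither ingredient was given in ref.~\cite{SY}. We know of no such model for the SSM with gravity mediation.

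In this paper we construct one. It suppresses PQ violation to the same order in $m_{3/2}/M_{\rm Pl}$ as the $Z_{24}^R$ model. It also satisfies all anomaly conditions, rather than only the three linear ones used in ref.~\cite{CL}. The idea of using flavour for this purpose is due to Cheung~\cite{Cheung}. He showed that anomaly cancellation always permits an operator built from the quark Yukawa determinant, and he suppressed it in a model of radiative fermion masses, leaving the Froggatt--Nielsen (FN) case~\cite{FN} open. Other work on flavour protection of the axion is found in refs.~\cite{flav}. Our contribution is an explicit anomaly-free supersymmetric solution, hidden sector included, together with a bound on its PQ-violating operators to all orders.

We work in the effective theory below $M=2.4\times10^{18}$ GeV and write $m=m_{3/2}$. Every allowed operator is assumed to be present with a coefficient of order one. The statements about anomalies and allowed operators are exact. Their conversion into values of $\bar\theta$ and of masses is the usual power counting estimate.

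\bigskip

We first examine what the anomalies require. Take a $Z_N$ under which the superpotential has charge $w$, so that $w\neq0$ for an R-symmetry. A chiral superfield of charge $\alpha$ contains a fermion of charge $x=\alpha-s$, where $2s=w$. The gauginos and the gravitino have charge $s$. The anomaly coefficients involving the standard model group are
\begin{equation}\label{anom}
\begin{aligned}
\C_3&=\textstyle\sum_i(2x_{Q_i}+x_{u_i}+x_{d_i})+6s,\\
\C_2&=\textstyle\sum_i(3x_{Q_i}+x_{L_i})+x_{H_u}+x_{H_d}+4s,\\
\C_Y&=\textstyle\sum_i(x_{Q_i}+8x_{u_i}+2x_{d_i}+3x_{L_i}+6x_{e_i})+3x_{H_u}+3x_{H_d},\\
\C_Y'&=\textstyle\sum_i(x_{Q_i}^2-2x_{u_i}^2+x_{d_i}^2-x_{L_i}^2+x_{e_i}^2)+x_{H_u}^2-x_{H_d}^2 .
\end{aligned}
\end{equation}
Let $\mu$ and the Yukawa matrices be functions of singlet fields, and denote the charges of $\mu$ and $\det Y_{u,d,e}$ by $\alpha_\mu$ and $\alpha_{u,d,e}$. Invariance of the superpotential gives, modulo $N$,
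\begin{equation}\label{sum}
\C_3=3\alpha_\mu-\alpha_u-\alpha_d,\qquad
\C_Y+3\C_2-8\C_3=6(\alpha_d-\alpha_e-\alpha_\mu-3w).
\end{equation}
Relations of this type are familiar from horizontal $U(1)$ models~\cite{BR}.

For a DFS-type axion $\mu$ carries PQ charge and the Yukawa couplings do not. An extra potential $\delta V$ is tolerable if $\delta V\lesssim10^{-10}\chi$, where $\chi=(75.5\ {\rm MeV})^4$ is the topological susceptibility~\cite{chi}. This means $\delta V\lesssim3\times10^{-15}$ GeV$^4$.

If the Yukawa couplings are neutral, $\C_3=0$ makes $\mu^3$ invariant. For $w=0$ it then appears in the superpotential, and the accompanying soft term gives $\delta V\sim m\mu^3$, whatever the vacuum expectation values (VEVs) of the other singlets may be. This applies to the $Z_{9r}$ models. For $w\neq0$ it appears in the K\"ahler potential and gives $\delta V\sim m^2\mu^3/M$. That is still $4\times10^{-7}$ GeV$^4$ for $m=1$ TeV and $\mu=100$ GeV. The Yukawa determinants must therefore be charged. The invariant is then $\mu^3(\det Y_u\det Y_d)^*$, which is small and not holomorphic.

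We take $N$ coprime to 6. By the second relation in eq.~(\ref{sum}), $w=0$ would allow $\mu\det Y_e(\det Y_d)^*$ in the K\"ahler potential, which is far too large. So we need an R-symmetry.

Now let the Yukawa couplings be powers of a single FN field $\phi$ of unit charge. Eliminating $\alpha_\mu$ shows that $N$ must divide $9w+\alpha_u+\alpha_d-3(\alpha_d-\alpha_e)$. We also need $w<\alpha_u+\alpha_d$, since otherwise $\mu^3\phi^{\,w-\alpha_u-\alpha_d}$ is a superpotential term. Our solution has
\begin{equation}
(\alpha_u,\alpha_d,\alpha_e)=(12,13,12),\qquad w=23,\qquad N=9\cdot23+25-3=229 .
\end{equation}

\bigskip

The complete model is given in table~\ref{tab}. Besides the SSM and $\phi$ it contains one PQ field $A$, three right-handed neutrinos $N_i$ and a hidden sector. The latter consists of a Polonyi field $Z$ and an $SU(20)$ gauge theory with one flavour $\Psi,\bar\Psi$. The discrete group is $Z_4\times Z_{229}^R\cong Z_{916}^R$. The $Z_4$ is an ordinary symmetry, which acts on quarks and leptons as the centre of ${\rm Spin}(10)$.

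\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c||r|r|}
\hline
 & $Z_4$ & $\alpha$ & $x$ & PQ & $\sum x$ & $\sum x^3$ mod 229\\ \hline
$Q_{1,2,3}$ &1& $-34,-33,-31$ & $69,70,72$ & 0 & 1266 & 125\\
$u_{1,2,3}$ &1& $49,52,54$ & $-77,-74,-72$ & 0 & $-669$ & $-24$\\
$d_{1,2,3}$ &1& $-40,-40,-39$ & $63,63,64$ & 2 & 570 & $-80$\\
$L_{1,2,3}$ &1& $106,106,106$ & $-20,-20,-20$ & $1/2$ & $-120$ & 90\\
$e_{1,2,3}$ &1& $48,51,54$ & $-78,-75,-72$ & $3/2$ & $-225$ & $-99$\\
$N_{1,2,3}$ &1& $-89,-88,-86$ & $14,15,17$ & $-1/2$ & 46 & 40\\
$H_u$ &2& 0 & 103 & 0 & 206 & $-122$\\
$H_d$ &2& 91 & $-35$ & $-2$ & $-70$ & $-104$\\ \hline
$A$ &2& $-34$ & 69 & 1 & 69 & 123\\
$\phi$ &0& 1 & 104 & 0 & 104 & 16\\
$Z$ &0& 0 & 103 & 0 & 103 & $-61$\\
$\Psi,\bar\Psi$ &0& $-34,55$ & $69,-71$ & 0 & $-40$ & 32\\ \hline
411 gauginos &0& & $-103$ & 0 & $-42333$ & 110\\
gravitino &0& & $-103$ & 0 & 2163 & 183\\ \hline
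\end{tabular}
\caption{Discrete charges, with $w=23$ and $s=-103$ modulo 229, and the charges of the resulting accidental PQ symmetry. The last two columns include gauge multiplicities. The gravitino counts $-21$ times in the linear sum and 3 times in the cubic sum~\cite{gravitino}.}
\label{tab}
\end{table}

In units $M=1$, and omitting the coefficients, the leading superpotential is
\begin{equation}\label{W}
\begin{aligned}
W={}&\phi^{\,q_i+a_j}Q_iu_jH_u+\phi^{\,q_i+b_j}Q_id_jH_d+\phi^{\,c_j}L_ie_jH_d+A^2H_uH_d\\
&+\phi^{\,3+n_j}L_iN_jH_u+\phi^{\,n_i+n_j}AN_iN_j+\phi^2\Psi\bar\Psi+\phi^{23},
\end{aligned}
\end{equation}
with $q=n=(3,2,0)$, $a=(5,2,0)$, $b=(3,3,2)$ and $c=(7,4,1)$. It has the PQ symmetry shown in the table. This symmetry has colour anomaly 6 and no $SU(20)$ anomaly.

Inserting the charges into eq.~(\ref{anom}), and adding the $SU(20)$ coefficient, we find
\begin{equation}\label{check}
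\begin{aligned}
\C_3&=422-223+190-618=-229,\\
\C_2&=633-60+68-412=229,\\
\C_{20}&=69-71+40s=-18\cdot229,\\
\C_Y&=211-1784+380-180-1350+204=-11\cdot229,\\
\C_Y'&=14845-33178+12034-1200+16893+9384=82\cdot229 .
\end{aligned}
\end{equation}
The last two columns of the table give the gravitational and cubic coefficients. They add up to $\C_{\rm grav}=-170\cdot229$ and $\C_{\rm cub}\equiv229\equiv0$.

These congruences are sufficient. {\em The full gauge group has no local or global fermion anomaly on spin manifolds, for any of the four global forms of the standard model group.}

To show this we use three standard facts~\cite{DF,GM}. The anomaly of a group $G$ is an exponentiated $\eta$-invariant on closed five-manifolds. It is additive in the fermion content. When the anomaly polynomial vanishes, it is a character of the bordism group $\Omega_5^{\rm Spin}(BG)$.

Put $G_0=G_{\rm SM}\times SU(20)$ and $p=229$, which is prime. The anomaly polynomial of $G_0$ vanishes. The bordism group of $Z_4\times Z_p\times G_0$ is finite. Its $p$-primary part is represented by backgrounds for $Z_p\times G_0$, and its other primary parts by backgrounds for $Z_4\times G_0$.

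Under $Z_4\times G_0$ the quarks and leptons, with the $N_i$, form three copies of the ${\bf 16}$ of ${\rm Spin}(10)$. This representation has vanishing anomaly polynomial, and $\Omega_5^{\rm Spin}(B{\rm Spin}(10))=0$~\cite{GM}. All other fermions admit invariant masses. So there is no anomaly in these backgrounds.

For $Z_p\times G_0$, regard the integers $x$ as charges of a $U(1)\supset Z_p$, and let $t$ be its representation of charge one. Adding a virtual representation $(t^p-1)\rho$ changes nothing in $Z_p\times G_0$ backgrounds. Choose $\rho$ successively as
\[
{\bf 8}\ {\rm of}\ SU(3),\quad {\bf 3}\ {\rm of}\ SU(2),\quad {\bf 20}+\overline{\bf 20},\quad E,\quad (t-1)E,\quad 1,\quad (t-1)^2,
\]
where $E$ is a singlet of unit hypercharge. These choices shift
\[
\C_3,\ \C_2,\ \C_{20},\ \C_Y,\ \C_Y',\ \C_{\rm grav},\ \C_{\rm cub}
\qquad\hbox{by}\qquad 6p,\ 4p,\ 2p,\ 6p,\ 2p,\ p,\ 6p
\]
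respectively. Each leaves the earlier coefficients in the list unchanged and alters the later ones by multiples of $p$. All seven coefficients of our spectrum are multiples of $p$. Hence, for some $k=2^i3^j$, the $U(1)\times G_0$ anomaly polynomial of $k$ copies of the spectrum can be cancelled by such additions.

The homology of $B(U(1)\times G_0)$ is free and lies in even degrees. The Atiyah--Hirzebruch spectral sequence then shows that its $\Omega_5^{\rm Spin}$ is a finite 2-group. The anomaly of the original spectrum is thus annihilated by an integer coprime to $p$. It therefore vanishes on the $p$-primary part, which completes the argument.

\bigskip

We come to the accuracy of the PQ symmetry. Apart from the neutral field $Z$, VEVs are taken by $\phi$, $A$, the Higgs fields, the hidden meson $T=\Psi\bar\Psi$ and the hidden gaugino condensate $S$. We normalize $S$ as its contribution to $W$. The composites $S$ and $T$ have charges 23 and 21. The gravitino mass transforms like $S$, so the breaking of the R-symmetry by $\langle W\rangle$ is included.

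In the vacuum constructed below, with $\eps=0.2$ and $m=5$ TeV, we have
\begin{equation}\label{vev}
\frac{|\phi|}{M}=\eps,\qquad \frac{|A|}{M}\simeq\eps^{11},\qquad
\frac{|S|}{M^3}\simeq\frac{|T|}{M^2}\simeq\frac mM\simeq\eps^{21},\qquad
\frac{|H_uH_d|}{M^2}<\eps^{43}.
\end{equation}
This corresponds to $|A|=5\times10^{10}$ GeV, $\mu\simeq1$ TeV and $f_a=\sqrt2|A|/6\simeq1.2\times10^{10}$ GeV. We call the exponents in eq.~(\ref{vev}) weights. A conjugate field has the same weight, and the weight of a monomial is the sum over its factors.

{\em Among all monomials in these fields, every allowed PQ-violating term has weight at least 86 in the K\"ahler potential and at least 107 in the superpotential. The bounds are attained by $A^2S^3\phi^*$ and $A^2S^3T\phi$.}

For the proof, note that $H_uH_d$ has the same discrete charges, PQ charge and weight as $A^{*2}S$. We replace it by that product. By $Z_4$ invariance the net power of $A$ is even, say $2n$, and PQ violation means $n\neq0$. Let the factors $\phi,S,T$ and their conjugates have total integer charge $z$ and total weight $\omega$. Each of them has a weight of at least $21/23$ times the modulus of its charge. Therefore
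\begin{equation}\label{bound}
{\rm weight}\ \geq\ 22|n|+\omega\ \geq\ 22|n|+\tfrac{21}{23}|z| .
\end{equation}
Moreover $z\leq\omega+2j$, where $j$ is the number of factors $S$.

In the K\"ahler potential we may take $n>0$, and invariance requires $z\equiv68n$ mod 229. For $n\geq4$ the weight is at least 88. For $n=3$ and $n=2$ we have $|z|\geq25$ and $|z|\geq93$, and eq.~(\ref{bound}) gives at least 89 and 129. For $n=1$ either $|z|\geq161$, which gives more than 160, or $z=68$. In the last case $\omega\leq63$ would force $j=3$ with no further factor, and then $z=69$. Hence $\omega\geq64$ and the weight is at least 86.

In the superpotential the conjugates of $\phi,S,T$ are absent, so $z\geq0$, and invariance requires $z\equiv23+68n$. For $|n|\geq5$ the weight is at least 110. The remaining cases are
\[
\begin{array}{c|cccccccc}
n&-4&-3&-2&-1&1&2&3&4\\ \hline
\hbox{smallest }z&209&48&116&184&91&159&227&66
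\end{array}
\]
Here eq.~(\ref{bound}) gives at least 110, except for $n=1$ with $z=91$. In that case $j\leq3$, so $\omega\geq85$ and the weight is at least 107. The two quoted monomials have charges 0 and 23, as required, and the proof is complete.

In gravity mediation the auxiliary component of each field is at most of order $m$ times its VEV. A term $\delta K$ then gives $\delta V\sim m^2\delta K$, and a term $\delta W$ gives $\delta V\sim m\,\delta W$. Since $107=86+21$, both lead to
\begin{equation}\label{dV}
\delta V\sim m^2M^2\eps^{86}\simeq\eps\,\frac{\mu\,m^5}{M^2}\simeq10^{-16}\ {\rm GeV}^4 .
\end{equation}
The leading terms depend on $2\arg A$, whereas the QCD potential depends on $6\arg A$. Including the hermitian conjugate we obtain
\begin{equation}\label{theta}
|\bar\theta|\sim\frac23\,\frac{\delta V}{\chi}\simeq2\times10^{-12}
\left(\frac{\mu}{1\ {\rm TeV}}\right)\left(\frac{m}{5\ {\rm TeV}}\right)^5 .
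\end{equation}
{\em The axion solution is thus protected for gravitino masses up to about 10 TeV.} The terms with $n=3$, which are the counterpart of the sixth power found in ref.~\cite{CL}, now start at weight 89.

Operators containing fields without VEVs act through loops. Momenta near $M$ and small instantons respect the anomaly-free symmetry, so they only renormalize the monomials just counted. We must check that small momenta cannot replace powers of $1/M$ by inverse light masses.

The light sector has three $U(1)$ symmetries, broken respectively by $\mu$, by the Majorana masses and by $m$. With $W$ of charge $(0,0,1)$, their charges can be chosen as
\[
H_{u,d}:(\tfrac12,0,\tfrac12),\quad Q,u,d:(-\tfrac14,0,\tfrac14),\quad
L:(-\tfrac12,-\tfrac12,0),\quad e,N:(0,\tfrac12,\tfrac12).
\]
For each field the moduli add up to at most one. Closing the legs of a K\"ahler term with $D$ light superfields therefore requires at most $D$ mass insertions, beyond the factor $m^2$ from supersymmetry breaking. For a superpotential term it requires at most $D-1$. These numbers equal the mass dimensions available in the two cases. The integrals thus have no power-like infrared enhancement, and the estimate~(\ref{dV}) holds up to logarithms, which come with loop factors.

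\bigskip

Next we consider baryon and lepton number. The square of the $Z_4$ generator is matter parity, and none of the VEVs breaks it. This excludes $LH_u$, $LQd$, $LLe$, $udd$ and $QQQH_d$ to all orders.

The operators $QQQL$ have charges between 5 and 11, so they are multiplied by $\phi^{18},\dots,\phi^{12}$. Those with quarks of the first two generations carry at least $\eps^{17}\simeq10^{-12}$. The operators $uude$ have charges between 109 and 121, and need at least $\phi^{131}$. Any other way of making these operators invariant involves $A^2$, $S$, $T$ or a K\"ahler term, and costs at least $\eps^{21}$. {\em All dimension five proton decay operators therefore have coefficients of at most $\eps^{12}/M\simeq4\times10^{-9}/M$.} This is below the usual bound of about $10^{-7}/M$~\cite{HK}.

The fermion masses follow from eq.~(\ref{W}). The Yukawa eigenvalues are of order
\begin{equation}
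y_{u,c,t}\sim\eps^8,\eps^4,1,\qquad y_{d,s,b}\sim\eps^6,\eps^5,\eps^2,\qquad
y_{e,\mu,\tau}\sim\eps^7,\eps^4,\eps ,
\end{equation}
and the mixing angles are $V_{us}\sim\eps$, $V_{cb}\sim\eps^2$ and $V_{ub}\sim\eps^3$. For $\tan\beta\simeq10$ the measured couplings, run to the unification scale~\cite{AM}, are roughly $(3\times10^{-6},\,1.4\times10^{-3},\,0.5)$, $(5\times10^{-5},\,10^{-3},\,0.06)$ and $(2\times10^{-5},\,4\times10^{-3},\,0.07)$. They agree with these powers within factors of about three.

The right-handed neutrinos obtain masses of order $(\eps^6,\eps^4,1)|A|$. The exponents $n_i$ cancel in the see-saw formula, which gives
\begin{equation}
(m_\nu)_{ij}\sim\eps^6\,\frac{\langle H_u\rangle^2}{|A|}\simeq0.04\ {\rm eV}
\end{equation}
for all $i,j$. This is the atmospheric mass scale, with the large mixing angles of an anarchic mass matrix~\cite{HMW}.

\bigskip

It remains to produce the vacuum~(\ref{vev}). The hidden flavour has mass $m_\Psi\simeq\phi^2/M$. Below this mass, gaugino condensation gives
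\begin{equation}
W=S+\frac{\lambda}{23}\frac{\phi^{23}}{M^{20}},\qquad
S=20\,(\Lambda^{59}m_\Psi)^{1/20}\propto\phi^{1/10},\qquad T=\frac{S}{20\,m_\Psi}.
\end{equation}
The value of $\Lambda$ sets $|S|\simeq mM^2$, and then $|T|\simeq1.25\,mM$. For a canonical kinetic term, the condition $D_\phi W=0$ reads
\begin{equation}
|\lambda|\,\eps^{23}\simeq\left(\tfrac1{10}+\eps^2\right)\frac mM ,
\end{equation}
and it also fixes the phase of $\phi$. For $m=5$ TeV the solution is $\eps=0.21$ at $|\lambda|=1$ and $\eps=0.20$ at $|\lambda|=3.4$. {\em The FN parameter is thus determined by the gravitino mass and comes out close to the Cabibbo angle.}

The multiplet $\phi$ has a supersymmetric mass of about $23(\frac1{10}+\eps^2)m/\eps^2\simeq80\,m$. It is therefore locally stable against supersymmetry breaking and can be integrated out. Since $Z$ is neutral, $\Lambda$ is an unconstrained function of $Z$. We choose this function so that the remaining superpotential has the Polonyi form, with the usual tuning of the vacuum energy. Then $Z$ generates scalar and gaugino masses of order $m$.

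The field $A$ is a flat direction. It is lifted by the running of its soft mass through the coupling $\frac12\kappa AN_3^2$, a known mechanism~\cite{rad}. Let the trilinear soft term vanish at $M$, and put $\Sigma=m_A^2+2m_{N_3}^2$. The one-loop equations are
\[
16\pi^2\frac{d}{d\ln Q}\left(\kappa^2,\ m_A^2,\ m_{N_3}^2\right)=\left(5\kappa^4,\ \kappa^2\Sigma,\ 2\kappa^2\Sigma\right).
\]
With a subscript 0 for values at $M$, their solution is
\begin{equation}
\frac1{\kappa^2}=\frac1{\kappa_0^2}+\frac5{16\pi^2}\ln\frac MQ,\qquad
m_A^2=m_{A,0}^2-\frac{\Sigma_0}5\left(1-\frac{\kappa^2}{\kappa_0^2}\right).
\end{equation}
The potential $m_A^2(Q=\kappa|A|)\,|A|^2$ has its minimum close to the point where $m_A^2$ changes sign. For $\kappa_0=1$ and $m_{A,0}^2\simeq0.155\,m_{N_3,0}^2$ this happens near $5\times10^{10}$ GeV. There $m_{N_3}^2$ retains about $70\%$ of its initial value, so matter parity is preserved.

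\bigskip

We add some remarks on the scope of the result. The leading term in eq.~(\ref{dV}) is the invariant forced by the second relation in eq.~(\ref{sum}). With one FN field of this kind and $N$ coprime to 6, another choice of charges can change it only by the power $\eps^{|\alpha_d-\alpha_e|}$. For $\mu\sim m$ it is of order $m^6/M^2$. The $Z_{24}^R$ model~\cite{BBS} reaches the same order, through a superpotential term of degree ten in fields of size $\sqrt{mM}$. Higher orders are possible with vector-like quarks or a Green--Schwarz mechanism~\cite{BM}. Our gain is that neither is needed.

The model has its costs. The order of the group is large, and the charges do not commute with $SU(5)$. The VEV of $A$, and with it $\mu$, depends exponentially on a ratio of soft masses, so the PQ scale is chosen rather than predicted. The flavour and CP problems of gravity mediation and the cosmology of the singlets are not addressed. Domain walls must be removed by inflation.

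\bigskip

In conclusion, the programme of ref.~\cite{CL} can be carried out with standard model singlets only and with complete anomaly cancellation. The colour anomaly forces the symmetry to act on the Yukawa determinants, and the electroweak anomalies point to an R-symmetry. We gave a $Z_{916}^R$ that meets both requirements. It reproduces the orders of magnitude of the fermion masses, leaves an exact matter parity and suppresses dimension five proton decay. The $\mu$-term and the see-saw scale arise from the VEV of a single PQ field. The PQ symmetry is automatic up to terms of order $\eps\,\mu\,m_{3/2}^5/M_{\rm Pl}^2$, which is enough to solve the strong CP problem.

\begin{thebibliography}{99}
\bibitem{quality} M. Kamionkowski and J. March-Russell, Phys. Lett. B282 (1992) 137; R. Holman et al., Phys. Lett. B282 (1992) 132; S. M. Barr and D. Seckel, Phys. Rev. D46 (1992) 539.
\bibitem{discrete} L. M. Krauss and F. Wilczek, Phys. Rev. Lett. 62 (1989) 1221; L. E. Ib\'a\~nez and G. G. Ross, Phys. Lett. B260 (1991) 291; T. Banks and M. Dine, Phys. Rev. D45 (1992) 1424.
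\bibitem{CL} E. J. Chun and A. Lukas, {\em Discrete Gauge Symmetries in Axionic Extensions of the SSM}, Phys. Lett. B297 (1992) 298.
\bibitem{KN} J. E. Kim and H. P. Nilles, Phys. Lett. B138 (1984) 150.
\bibitem{DFS} M. Dine, W. Fischler and M. Srednicki, Phys. Lett. B104 (1981) 199; A. R. Zhitnitsky, Sov. J. Nucl. Phys. 31 (1980) 260.
\bibitem{BGW} K. S. Babu, I. Gogoladze and K. Wang, hep-ph/0212339.
\bibitem{Lee} H. M. Lee et al., arXiv:1102.3595.
\bibitem{BBS} H. Baer, V. Barger and D. Sengupta, arXiv:1810.03713; arXiv:2607.07921.
\bibitem{HISY} K. Harigaya, M. Ibe, K. Schmitz and T. T. Yanagida, arXiv:1308.1227.
\bibitem{BM} P. N. Bhattiprolu and S. P. Martin, arXiv:2106.14964.
\bibitem{SY} J. Sheng and T. T. Yanagida, arXiv:2510.17370.
\bibitem{Cheung} C. Cheung, arXiv:1003.0941.
\bibitem{FN} C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277.
\bibitem{flav} K. S. Babu and S. M. Barr, Phys. Lett. B300 (1993) 367; K. S. Babu, S. C. Chandrasekar and Z. Tavartkiladze, arXiv:2602.24253; V. Barger, arXiv:2603.03631.
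\bibitem{BR} P. Bin\'etruy and P. Ramond, Phys. Lett. B350 (1995) 49; Y. Nir, Phys. Lett. B354 (1995) 107.
\bibitem{chi} G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, arXiv:1511.02867.
\bibitem{gravitino} L. E. Ib\'a\~nez, hep-ph/9210211; D. J. Casta\~no, D. Z. Freedman and C. Manuel, hep-ph/9507397.
\bibitem{DF} X. Dai and D. S. Freed, hep-th/9405012; E. Witten and K. Yonekura, arXiv:1909.08775.
\bibitem{GM} I. Garc\'ia-Etxebarria and M. Montero, arXiv:1808.00009; see also C.-T. Hsieh, arXiv:1808.02881.
\bibitem{HK} I. Hinchliffe and T. Kaeding, Phys. Rev. D47 (1993) 279.
\bibitem{AM} S. Antusch and V. Maurer, arXiv:1306.6879.
\bibitem{HMW} L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. 84 (2000) 2572.
\bibitem{rad} H. Murayama, H. Suzuki and T. Yanagida, Phys. Lett. B291 (1992) 418; F. D'Eramo, L. J. Hall and D. Pappadopulo, arXiv:1502.06963.
\end{thebibliography}

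\end{document}
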